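\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}[section]
\newcommand{\U}{\mathscr U}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\overline{\mathrm d}}

\title{On hypercyclic subspaces without (upper) frequently hypercyclic vectors:
arbitrary operators and a counterexample on $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a $\U$-frequently hypercyclic operator on a Banach space which has a hypercyclic subspace. We prove that $T$ has a $\U$-frequently hypercyclic subspace without frequently hypercyclic vectors. If $T$ has a nonzero unconditionally summable two-sided orbit, then it also has a hypercyclic subspace without $\U$-frequently hypercyclic vectors. For weighted shifts on $\ell_p$, both statements are due to Albuquerque, Alves, Botelho and F\'avaro. The second one is false without an extra hypothesis: we construct an operator on $\ell_1$ for which every nonzero vector is $\U$-frequently hypercyclic.
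\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Throughout, $X$ is a separable infinite-dimensional Banach space, real or complex, and $T$ is a bounded linear operator on $X$. A vector is \emph{hypercyclic} for $T$ when its orbit meets every nonempty open set. It is \emph{frequently hypercyclic} \cite{BG} when each such set is visited with positive lower density, and \emph{$\U$-frequently hypercyclic} \cite{Sh} when each is visited with positive upper density. The same adjectives apply to operators having such a vector. A \emph{hypercyclic subspace} is a closed infinite-dimensional subspace whose nonzero vectors are all hypercyclic, and \emph{$\U$-frequently hypercyclic subspaces} are defined likewise.

The existence of hypercyclic subspaces is a spectral matter. A hypercyclic operator on a complex space has one exactly when its essential spectrum meets the closed unit disc. This was proved by Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} for weakly mixing operators, and recently by Barbosa \cite{Ba} in general. B\`es and Menet \cite{BM} showed that, under the Frequent Hypercyclicity Criterion, the same condition yields a $\U$-frequently hypercyclic subspace.

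Albuquerque, Alves, Botelho and F\'avaro asked for subspaces which avoid the next stronger class of vectors altogether. Together with \cite[Corollary~3.9]{BM}, their result \cite[Theorem~1.2]{AABF} reads as follows.

\begin{theorem}\label{thm:known}
For a unilateral weighted backward shift $T$ on $\ell_p$, $1\le p<\infty$, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $T$ is $\U$-frequently hypercyclic and has a hypercyclic subspace.
\item $T$ has a $\U$-frequently hypercyclic subspace in which no vector is frequently hypercyclic.
\item $T$ is $\U$-frequently hypercyclic and has a hypercyclic subspace in which no vector is $\U$-frequently hypercyclic.
\end{enumerate}
\end{theorem}

Their subspaces consist of vectors with sparse support, so that one coordinate of the orbit vanishes at most times. This device is tied to shifts, whereas the three conditions make sense for every operator. Since (ii) and (iii) trivially imply (i), two questions remain.

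\begin{question}\label{q1}
Does \textup{(i)} imply \textup{(ii)} for every operator on a Banach space?
\end{question}

\begin{question}\label{q2}
Does \textup{(i)} imply \textup{(iii)} for every operator on a Banach space?
\end{question}

We settle both. The answer to Question~\ref{q1} is positive.

\begin{theorem}\label{thm:A}
Conditions \textup{(i)} and \textup{(ii)} are equivalent for every operator on a real or complex separable Banach space.
\end{theorem}

For Question~\ref{q2}, call a sequence $(y_n)_{n\in\mathbb Z}$ a \emph{summable orbit} of $T$ if $y_0\ne0$, $Ty_n=y_{n+1}$ for all $n$, and $\sum_{n\in\mathbb Z}y_n$ converges unconditionally. No density assumption is made.

\begin{theorem}\label{thm:B}
If $T$ has a hypercyclic subspace and a summable orbit, then it has a hypercyclic subspace $M$ in which no vector is $\U$-frequently hypercyclic. If $T$ is moreover weakly mixing, $M$ can be chosen so that $\{n:\|T^nx\|\le R\}$ has density zero for all $x\in M\setminus\{0\}$ and $R>0$.
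\end{theorem}

Thus (i), (ii) and (iii) are equivalent for all operators with a summable orbit. These include the operators satisfying the Frequent Hypercyclicity Criterion \cite[Chapter~9]{GP}. They also include the shifts on $\ell_p$ whose weights satisfy $\sum_n|\omega_1\cdots\omega_n|^{-p}<\infty$: take $y_{-n}=(\omega_1\cdots\omega_n)^{-1}e_n$ for $n\geq0$ and $y_n=0$ for $n>0$. Every $\U$-frequently hypercyclic shift on $\ell_p$ satisfies this condition \cite{BR}, so Theorem~\ref{thm:known} is a special case.

In general, however, the answer to Question~\ref{q2} is negative, and the failure occurs already for single vectors. This is our main result.

\begin{theorem}\label{thm:C}
There is an operator on $\ell_1$ for which every nonzero vector is $\U$-frequently hypercyclic. Such an operator exists on every real or complex separable Banach space containing a complemented copy of $\ell_1$.
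\end{theorem}

Such an operator satisfies (i), the whole space being a hypercyclic subspace, and fails (iii). Theorem~\ref{thm:C} strengthens the theorem of Read \cite{Re} that each of these spaces carries an operator whose nonzero vectors are all hypercyclic. Upper density cannot be replaced by lower density, by Theorem~\ref{thm:A} or because the frequently hypercyclic vectors always form a meagre set \cite{BR}. For upper \emph{Banach} density, B\`es, Menet, Peris and Puig \cite{BMPP} proved that if one orbit visits all nonempty open sets with positive density, then every dense orbit does. For upper density this is false for twice the backward shift \cite{EEM}.

Our construction depends on the $\ell_1$-norm. We do not know whether (i) implies (iii) for all operators on $\ell_p$, $1<p<\infty$.

Section~\ref{sec:2} contains the background and a scheme for building subspaces. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5}. Two auxiliary lemmas are deferred to Section~\ref{sec:6}, and the estimates stated as claims are verified in Section~\ref{sec:7}.

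\section{Background and Notation}\label{sec:2}

\subsection{Densities and known results}

The upper density $\ud(A)$ and the lower density of $A\subset\N_0$ are the upper and lower limits of $\#(A\cap[0,N))/N$. All three classes of vectors above are stable under multiplication by nonzero scalars. The operator $T$ is \emph{weakly mixing} if $T\oplus T$ is hypercyclic. We give $X^k$ the sum norm and let $T$ act on it coordinatewise. We use the following facts.

\begin{enumerate}[label=(K\arabic*)]
\item If $T$ is $\U$-frequently hypercyclic, so is $T\oplus T$ \cite{EEM}. In particular $T$ is weakly mixing.
\item If $T$ is weakly mixing, it has a dense set of hypercyclic vectors in $X^k$ for every $k$. If $T$ is hypercyclic, $T-\mu$ has dense range for every scalar $\mu$ \cite[Chapters~1 and~2]{GP}.
\item If $T$ is weakly mixing and has a hypercyclic subspace, then $\widetilde T-\mu$ is not Fredholm for some $\mu\in\mathbb C$ with $|\mu|\le1$. Here $\widetilde T=T$ in the complex case \cite{GLM}, and $\widetilde T$ is the complexification of $T$ in the real case \cite{Lo}.
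\item If $(e_q)$ is a basic sequence with coefficient functionals $e_q^*$, and $\sum_q\|e_q^*\|\,\|x_q-e_q\|<1$, then $(x_q)$ is a basic sequence equivalent to $(e_q)$ \cite[Lemma~10.6]{GP}.
\end{enumerate}

Fix an enumeration $(V_i)_{i\ge1}$ of the open balls with rational radius and centre in a countable dense subset of $X$. Fix also pairs $(q_k,i_k)$, $k\geq1$, with $q_k\le k$, such that every element of $\N^2$ occurs for infinitely many even $k$ and for infinitely many odd $k$.

\subsection{From finite families to closed subspaces}

The next lemma is a form of the basic sequence method of \cite{Mo,GLM}; see also \cite{Ba}.

\begin{lemma}\label{lem:scheme}
Let $T$ be weakly mixing and have a hypercyclic subspace. Let $O_{k,N}\subset X^k$ be open sets such that $\bigcup_{N\ge N'}O_{k,N}$ is dense in $X^k$ for all $k$ and $N'$. Then there are a basic sequence $(x_q)_{q\ge1}$ and increasing integers $N_k\ge4^k$ such that $(x_1,\dots,x_k)\in O_{k,N_k}$ for all $k$. Moreover, whenever $\sum_q\lambda_qx_q$ converges, $(\lambda_q)$ is bounded and
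\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\ \max_{n\le N_k}\Big\|T^n\sum_{q>k}\lambda_qx_q\Big\|=0.
\end{equation}
\end{lemma}

\begin{proof}
Take $(e_j)$, $E_j$ and $C$ from Lemma~\ref{lem:basic}, and put $b=\sup_j\|e_j^*\|$ and $N_0=j_0=0$. Note that $\|T\|\ge1$. At step $k$, closed balls for $x_1,\dots,x_{k-1}$ have been chosen. Pick $j_k>j_{k-1}$ with $\|T^n|_{E_{j_k}}\|\le C$ for $n\le N_{k-1}$, and assign to $x_k$ the closed ball with centre $e_{j_k}$ and radius $2^{-k-1}b^{-1}\|T\|^{-N_{k-1}}$. By hypothesis, these $k$ balls contain closed balls of positive radii at most $2^{-k}$ whose product lies in $O_{k,N_k}$ for some $N_k>\max\{4^k,N_{k-1}\}$. We replace the old balls by the new ones.

Let $x_q$ be the common point of the balls assigned to it. By (K4), $(x_q)$ is equivalent to the normalized basic sequence $(e_{j_q})$. Hence $(\lambda_q)$ is bounded, and the maximum in \eqref{eq:tail} is at most $C\|\sum_{q>k}\lambda_qe_{j_q}\|+2^{-k}\sup_q|\lambda_q|$.
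\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:3}

\subsection{Construction of the subspace}

Assume (i). For $q\le k$ and $0<\eps\le1$, consider the open set
\[
\mathcal E(k,q,\eps)=\Big\{\mathbf v\in X^k:\ \|\mathbf v\|<\eps\quad\text{or}\quad\eps\|v_q\|>1+\sum_{p\ne q}\|v_p\|\Big\}.
\]
Its elements are either small or dominated by a large $q$th entry. It will play the part of the sparse supports in \cite{AABF}. We need two claims, which are proved in Section~\ref{sec:7}. In the first, it is essential that $\delta(V)$ depends on neither $k$ nor $\eps$.

\begin{claim}\label{cl:visit}
For every nonempty open $V\subset X$ there is $\delta(V)>0$ such that, for all $q\le k$ and $\eps>0$, the set of $\mathbf x\in X^k$ with
\[
\ud\big(\{n:T^nx_q\in V\text{ and }\|T^nx_p\|<\eps\text{ for }p\ne q\}\big)>\delta(V)
\]
is dense in $X^k$.
\end{claim}

\begin{claim}\label{cl:avoid}
Let $q\le k$, $0<\eps\le1$, and let $W\subset X^k$ be nonempty and open. For every sufficiently large $N$ there is $\mathbf x\in W$ such that $T^n\mathbf x\in\mathcal E(k,q,\eps)$ for more than $(1-\eps)N$ integers $n<N$.
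\end{claim}

For even $k$, let $O_{k,N}$ consist of those $\mathbf x\in X^k$ for which more than $\delta(V_{i_k})N$ integers $n<N$ satisfy
\begin{equation}\label{eq:visit}
T^nx_{q_k}\in V_{i_k}\qquad\text{and}\qquad\|T^nx_p\|<k^{-2}\quad(p\le k,\ p\ne q_k).
\end{equation}
For odd $k$, let $O_{k,N}$ consist of those $\mathbf x$ for which more than $(1-1/k)N$ integers $n<N$ satisfy $T^n\mathbf x\in\mathcal E(k,q_k,1/k)$. These sets are open, and by the claims Lemma~\ref{lem:scheme} applies. Let $M$ be the closed span of the resulting sequence $(x_q)$.

Fix a nonzero $x=\sum_p\lambda_px_p\in M$. After scaling, $\lambda_q=1$ for some $q$. Put $\Lambda=\sup_p|\lambda_p|$, and let $\tau_k\to0$ be the maximum in \eqref{eq:tail}.

\subsection{The vector $x$ is $\U$-frequently hypercyclic}

Given a nonempty open set $U$, choose $i$ and $r>0$ with $V_i+B(0,r)\subset U$. If $k$ is even and $(q_k,i_k)=(q,i)$, then $T^nx$ is within $\Lambda/k+\tau_k$ of $V_i$ for more than $\delta(V_i)N_k$ integers $n<N_k$. There are infinitely many such $k$, so $\ud(\{n:T^nx\in U\})\ge\delta(V_i)$.

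\subsection{The vector $x$ is not frequently hypercyclic}

Let $k>\Lambda$ be odd with $q_k=q$, and let $n<N_k$ satisfy $(T^nx_1,\dots,T^nx_k)\in\mathcal E(k,q,1/k)$. Then either $\|T^nx\|\le\Lambda/k+\tau_k$, or
\[
\|T^nx\|\ge(1-\Lambda/k)\|T^nx_q\|-\tau_k\ge k-\Lambda-\tau_k.
\]
This covers all but $N_k/k$ integers $n<N_k$. Hence $\{n:1<\|T^nx\|<2\}$ has lower density zero, and Theorem~\ref{thm:A} is proved.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:4}

If $T$ is not weakly mixing, it has no $\U$-frequently hypercyclic vector by (K1), and there is nothing to prove. So let $T$ be weakly mixing. We build a subspace which is hypercyclic along a sparse set of times, and add a random perturbation which is negligible at those times.

\subsection{Construction of a random subspace}

Let $O_{k,N}$ be the set of $\mathbf x\in X^k$ satisfying \eqref{eq:visit} for $n=N$. By (K2), Lemma~\ref{lem:scheme} applies and gives $(x_q)$ and $(N_k)$.

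Choose $1\le L_1<L_2<\cdots$ such that $\|\sum_{|n|\ge L_i}c_ny_n\|\le2^{-i}$ whenever all $|c_n|\le1$, and put $\beta(t)=\#\{i:L_i\le t\}$. Then $\beta$ is nondecreasing and unbounded, $\beta(t+1)\le\beta(t)+1$, and
\[
\sigma(L):=\sup\Big\{\Big\|\sum_{|n|\ge L}c_ny_n\Big\|:|c_n|\le\beta(|n|)\Big\}
\]
is finite and tends to $0$ as $L\to\infty$. For $n\geq0$, let $D(n)$ be the distance from $n$ to $\{0,N_1,N_2,\dots\}$. Put $\alpha_n=\beta(D(n))$ if $D(n)\ge\sqrt n$, and $\alpha_n=0$ otherwise. With independent random variables $\xi_{q,n}$, uniform on $[-1,1]$, define
\[
G_q=\sum_{n\ge0}\xi_{q,n}\alpha_ny_{-n},\qquad x_q'=x_q+\theta_qG_q.
\]
Here the constants $\theta_q>0$ are so small that $\sum_q\theta_q\|T\|^{N_q}\le1$ and $\sigma(0)\sum_q\theta_q\|x_q^*\|<1$. Since $\|G_q\|\le\sigma(0)$, the sequence $(x_q')$ is basic, is equivalent to $(x_q)$, and also satisfies \eqref{eq:tail}. Let $M$ be its closed span.

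\subsection{The nonzero vectors of $M$ are hypercyclic}

If $\alpha_n\ne0$, then $|n-N_k|\ge\sqrt n$, which forces $|n-N_k|\ge\sqrt{N_k/2}$. Also $\alpha_n\le\beta(|n-N_k|)$. Hence $\|T^{N_k}G_q\|\le\sigma(\sqrt{N_k/2})$ for all $q$ and $k$.

Let $x'=\sum_p\lambda_px_p'$ with $\lambda_q=1$, and put $x=\sum_p\lambda_px_p$. Then $T^{N_k}(x'-x)\to0$. By \eqref{eq:tail} and \eqref{eq:visit}, the distance from $T^{N_k}x$ to $V_i$ tends to $0$ along those $k$ with $(q_k,i_k)=(q,i)$. So $x'$ is hypercyclic.

\subsection{Almost surely, $M$ contains no $\U$-frequently hypercyclic vector}

Fix a continuous real-linear functional $f\colon X\to\mathbb R$ with $f(y_0)=2$, and let $k(N)$ be the least $k$ with $N_k\ge N$. For $q,R\in\N$ and $N>N_q$, let $\Omega_N(q,R)$ be the event that, for some scalars $\lambda_1,\dots,\lambda_{k(N)}$ with $\lambda_q=1$, at least $N/R$ integers $n<N$ satisfy
\[
\Big|f\Big(T^n\sum_{p\le k(N)}\lambda_px_p'\Big)\Big|\le R.
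\]

\begin{claim}\label{cl:prob}
For all $q$ and $R$, we have $\mathbb P(\Omega_N(q,R))\le2^{-N}$ for all sufficiently large $N$.
\end{claim}

By the Borel--Cantelli lemma, there is an outcome which, for every $(q,R)$, lies in only finitely many $\Omega_N(q,R)$. Let $x'\in M$ have a coefficient equal to $1$. By \eqref{eq:tail}, the set $\{n:|f(T^nx')|\le R-1\}$ has upper density at most $1/R$ for every $R$. These sets increase with $R$, so they all have density zero. Thus the orbit of $x'$ visits every bounded set with density zero, which proves Theorem~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:C}}\label{sec:5}

Scalars are complex until Subsection~\ref{sub:ext}. The framework is that of Read \cite{Re}; see Grivaux and Roginskaya \cite{GR} for an exposition. From it we take the triangular basis, the slowly varying weights, the finite nets, the tail estimate and the idea behind Claim~\ref{cl:large}. To obtain visits of positive density we add almost periodic ``loops'', which are small on average, and we repeat each net many times.

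\subsection{The space and the operator}

We work with rational functions whose finite poles lie in the open unit disc $\mathbb D$. Such a function $v$ has Fourier coefficients $\hat v(j)$ on the unit circle $\mathbb T$, with $\|v\|_A:=\sum_{j\in\mathbb Z}|\hat v(j)|<\infty$. It is the sum of the polynomial $v^+=\sum_{j\ge0}\hat v(j)z^j$ and a proper rational function $v^-$.

We construct a linearly independent sequence of such functions, block by block, starting with $f_0=1$. Its span is given the norm $\|\cdot\|$ for which this sequence is the unit vector basis of $\ell_1$. The space $X$ is the completion, and $T$ is multiplication by $z$. Since basis vectors are only ever added, the norm of a function is known as soon as it belongs to the current span.

After each block, the span $F$ consists of all $v$ with $\deg v^+\le\nu$ whose poles are simple and lie in a certain finite set $Z\subset\mathbb D$. We call $\nu$ the current \emph{degree}. For $v\in F$,
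\begin{equation}\label{eq:expand}
z^nv=(z^nv)^-+\sum_{j\ge0}\hat v(j-n)z^j,\qquad (z^nv)^-\longrightarrow0\ \text{ in }F.
\end{equation}
The convergence is uniform on bounded subsets of $F$, since $(z^n/(z-\zeta))^-=\zeta^n/(z-\zeta)$.

A block which starts at degree $\nu$ has \emph{tolerance} $\eta=2^{-\nu-1}$. It raises the degree to some $\nu'$ by adding \emph{line vectors} $f_j$, defined by
\[
z^j=w_jf_j+\phi_j\qquad(\nu<j\le\nu').
\]
Here $w_j>0$, $w_0=1$, and $\phi_j$ lies in the span of the vectors preceding $f_j$. Every block will satisfy
\begin{gather}
\phi_{\nu+1}=\phi_{\nu'}=0,\qquad w_{\nu+1}=w_{\nu'}\le w_\nu\le1,\label{eq:B1}\\
w_{j+1}\le(1+\eta)w_j,\qquad\|\phi_{j+1}-z\phi_j\|\le\eta w_j\qquad(\nu<j<\nu').\label{eq:B2}
\end{gather}

The blocks are grouped into \emph{epochs} $s=1,2,\dots$. Epoch $s$ consists of one \emph{target block}, followed by the \emph{stages}
\[
(s,s),\ (s,s-1),\ \dots,\ (s,1),
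\]
in this order. Each stage is divided into \emph{rounds}, and each round into \emph{test blocks}.

Put $\eps_s=2^{-s}$. Fix in advance a dense sequence $(u_s)$ in $\ell_1$ with $u_s$ supported on the first $s$ coordinates. Thus $u_s$ belongs to the current span when epoch $s$ begins, and every nonempty open set contains some ball $B(u_i,5\eps_i)$.

\subsection{Construction of the target blocks}\label{sub:target}

Let the target block of epoch $s$ start at degree $\nu$, and denote its tolerance by $\eta_s$. Write $u=u_s$, $\eps=\eps_s$, $\eta=\eta_s$ and $\gamma=\min\{w_\nu,\eta\eps/(3+3\|u\|_A)\}$. The block has four consecutive parts.
\begin{enumerate}[label=(\alph*)]
\item For $m\geq1$ indices, put $w_j=\gamma$ and $\phi_j=0$. Take $m$ so large that $\|z^mu\|\le\eta\eps$. This is possible because \eqref{eq:expand} gives $\|z^mu\|\le\gamma\|u\|_A+o(1)$ as $m\to\infty$.
\item Keep $\phi_j=0$, and multiply the weight by $1+\eta$ at each index until it is at least $(\eps+\|u\|)/\eta$.
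\item For $m$ indices, put $w_j=\eps$ and let $\phi_j$ run through $u,zu,\dots,z^{m-1}u$.
\item Put $w_j=\gamma$ and $\phi_j=0$ up to a large index $\nu'$.
\end{enumerate}
Conditions \eqref{eq:B1} and \eqref{eq:B2} hold. Indeed, $\phi_{j+1}-z\phi_j$ vanishes except at the last index of (b), where it is $u$, and at the last index of (c), where it is $-z^mu$.

Put $J_s=\nu+1$ and $d_s=\nu'-J_s$, and let $J_s+t_s$ be the first index of (c). As $\gamma<\eps$, we can make (d) so long that the last of the following relations holds; the others hold by construction:
\begin{equation}\label{eq:target}
\|z^{J_s}\|=\|z^{J_s+d_s}\|\le\frac{\eta_s\eps_s}3,\qquad
\|z^{J_s+t_s}-u_s\|=\eps_s,\qquad
\sum_{t=0}^{d_s-1}\|z^{J_s+t}\|\le\eps_sd_s.
\end{equation}
Finally, put $D_s=\max_{i\le s}d_i$.

\subsection{Construction of the stage $(s,i)$}\label{sub:stage}

Write $J=J_i$, $d=d_i$ and $\eps=\eps_i$. For $\omega\in\mathbb T$, put $\Xi(\omega)=\{\xi:\xi^d=\omega^d\}$.

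\subsubsection{The constants}

Let $F_{s,i}$ and $\nu_0$ be the span and the degree when the stage begins, and let
\[
\mathcal K=\{v\in F_{s,i}:2^{-s}/D_s\le\|v\|\le D_s\}.
\]
Choose $0<\gamma\le w_{\nu_0}$ with $\gamma\|v\|_A\le1/s$ on $\mathcal K$. Let $c\in(0,1]$ be given by Lemma~\ref{lem:coset} for $\mathcal K$, $\gamma$ and $d$, and put
\[
\Gamma=2+\frac{3d}c+\max_{j\le\nu_0}\|z^j\|,\qquad R=\lceil2s\Gamma/\gamma\rceil.
\]
The stage has $R$ rounds. All its line vectors will satisfy $w_j=\gamma$ and $\|\phi_j\|_A\le c\gamma$.

\subsubsection{The rounds}

Let a round begin at degree $\nu_1\ge\nu_0$, and consider the compact set
\[
\mathcal K'=\Big\{v+\sum_{\nu_0<j\le\nu_1}\lambda_jf_j:\ v\in\mathcal K,\ \sum_j|\lambda_j|\le1\Big\}.
\]
An element $a$ of $\mathcal K'$ differs from $v+\gamma^{-1}\sum_j\lambda_jz^j$ by at most $c$ on $\mathbb T$. By Lemma~\ref{lem:coset}, there is $\omega\in\mathbb T$, not a root of unity, with $|a|\ge c$ on $\Xi(\omega)$.

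By compactness, there is therefore a finite list of pairs $(\omega,(\alpha_\xi)_{\xi\in\Xi(\omega)})$, with $\omega$ not a root of unity and all $|\alpha_\xi|\ge c$, such that each $a\in\mathcal K'$ satisfies
\begin{equation}\label{eq:net}
\Big|\frac{a(\xi)}{\alpha_\xi}-1\Big|<\frac1{sd}\qquad(\xi\in\Xi(\omega))
\end{equation}
for some pair in the list. The round consists of one test block for each pair.

\subsubsection{The test blocks}

Let the test block for $(\omega,(\alpha_\xi))$ start at degree $\nu$, with tolerance $\eta$. For parameters $0<\rho<1$ and $\sigma>0$, put
\[
h_t=\frac{\sigma z^t}{z^d-\rho\omega^d},\qquad g_t=\frac{h_t-z^{J+t}}\eps\qquad(0\le t<d).
\]
We take $\rho$ so that these $d$ poles are new, and add $g_0,\dots,g_{d-1}$ to the basis. They are called \emph{loop vectors of type $i$}. Whatever the values of $\rho$ and $\sigma$, we have $\|h_t\|=\eps+\|z^{J+t}\|$. So \eqref{eq:target} gives
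\begin{equation}\label{eq:h}
\|h_0\|\le2,\qquad\sum_{t<d}\|h_t\|\le2\eps d,\qquad\|h_{t_i}-u_i\|\le2\eps.
\end{equation}
Also $\|h_t\|_A=\sigma/(1-\rho)$, $zh_t=h_{t+1}$ for $t<d-1$, and $zh_{d-1}=\rho\omega^dh_0+\sigma$. Define
\[
H_\xi=\frac1d\sum_{t<d}\xi^{-t}h_t\quad(\xi\in\Xi(\omega)),\qquad
\Phi(j)=\sum_{\xi\in\Xi(\omega)}\frac{\xi^j}{\alpha_\xi}H_\xi\quad(j\in\mathbb Z).
\]
Then $\|H_\xi\|\le2\eps$ and $zH_\xi-\xi H_\xi=\frac\xi d\big((\rho-1)h_0+\omega^{-d}\sigma\big)$. Hence
\[
\|\Phi(j)\|\le\frac{2d}c,\qquad\|\Phi(j+1)-z\Phi(j)\|\le\frac{2(1-\rho)+\sigma}c.
\]
Choosing first $\rho$ close to $1$ and then $\sigma$ small, we arrange that, for all $j$ and $t$,
\begin{equation}\label{eq:small}
\|\Phi(j+1)-z\Phi(j)\|\le\frac{\eta\gamma}2,\qquad
\|\Phi(j)\|_A\le c\gamma,\qquad
\Gamma\|h_t\|_A\le\eps,\qquad
\sigma\le\frac{\eta_i\eps}3.
\end{equation}

Next put $\delta_i=\eps/(8d(1+\|u_i\|))$, which depends only on $i$. Choose an integer $N>\nu$ with $\Gamma/N\le\eta\gamma/2$, so large that
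\begin{gather}
\|(z^na)^-\|+2\Gamma\sum_{m<-N}|\hat a(m)|\le\frac1s\qquad(a\in\mathcal K',\ n\ge3N),\label{eq:N1}\\
\#\Big\{n\in[3N,4N):\ n\equiv t_i\ (\mathrm{mod}\ d),\ |\omega^{n-t_i}-1|\le\frac\eps{1+\|u_i\|}\Big\}\ge2\delta_iN.\label{eq:N2}
\end{gather}
Condition \eqref{eq:N1} can be met by \eqref{eq:expand}, since $\mathcal K'$ is a bounded subset of a finite-dimensional space. Condition \eqref{eq:N2} can be met because the powers of $\omega^d$ are equidistributed and, for $r\le1$, the arc $|\zeta-1|\le r$ has normalized length greater than $r/4$.

Let $\chi$ be the function which vanishes outside $(1,6)$, equals $1$ on $[2,5]$, and is affine on $[1,2]$ and on $[5,6]$. The block is completed by the line vectors with
\[
w_j=\gamma,\qquad\phi_j=\chi(j/N)\Phi(j)\qquad(\nu<j\le\nu':=6N).
\]
Conditions \eqref{eq:B1} and \eqref{eq:B2} hold, as $\|\phi_{j+1}-z\phi_j\|\le\Gamma/N+\eta\gamma/2\leq\eta\gamma$. This finishes the construction. Note that
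\begin{equation}\label{eq:Gamma}
\|z^j\|\le\Gamma\quad\text{for every $j$ up to the final degree of the stage.}
\end{equation}

\subsection{Every nonzero vector is $\U$-frequently hypercyclic}

We first check that $T$ is bounded. For line vectors, and for loop vectors of type $i$,
\[
Tf_j=\frac{w_{j+1}}{w_j}f_{j+1}+\frac{\phi_{j+1}-z\phi_j}{w_j},\qquad
Tg_{d_i-1}=\rho\omega^{d_i}g_0+\frac{\sigma+\rho\omega^{d_i}z^{J_i}-z^{J_i+d_i}}{\eps_i},
\]
and $Tg_t=g_{t+1}$ for $t<d_i-1$. By \eqref{eq:B1}, \eqref{eq:B2}, \eqref{eq:target} and \eqref{eq:small}, each basis vector $b$ therefore satisfies
\begin{equation}\label{eq:column}
Tb=\kappa b'+e,\qquad|\kappa|\le1+\eta,\quad\|e\|\le\eta.
\end{equation}
If $b$ is a line vector, $b'$ is the next line vector and $\eta$ is the tolerance of the block of $b$. If $b$ is a loop vector of type $i$, then so is $b'$, and $\eta=\eta_i$. All tolerances are at most $1/2$, so $T$ extends to $X$ with $\|T\|\le2$.

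Fix $i\geq1$ and $x=\sum_bx(b)b$ with $\|x\|=1$. For a loop vector $g=g_t$ of type $k$, put $\tilde g=h_t/\eps_k$. Then $g-\tilde g=-z^{J_k+t}/\eps_k$ has norm at most $d_k$. For $s\ge i$, let $P_s$ be the coordinate projection onto $F_{s,i}$, and let $\mathcal L_s$ be the set of loop vectors of type at most $s$ which are not in $F_{s,i}$. Define
\[
v_s=P_sx+\sum_{g\in\mathcal L_s}x(g)(g-\tilde g)\in F_{s,i},\qquad\tau_s=\|x-P_sx\|.
\]
Then $\|v_s\|\le D_s$ and $\tau_s\to0$.

\begin{claim}\label{cl:large}
For infinitely many $s$, we have $\|v_s\|\ge2^{-s}/D_s$.
\end{claim}

Take such an $s$, and use the notation of the stage $(s,i)$, so that $v_s\in\mathcal K$. Among its $R$ rounds, choose one whose line vectors satisfy $\sum|x(f_j)|\le1/R$. If it begins at degree $\nu_1$, then
\[
a:=v_s+\sum_{\nu_0<j\le\nu_1}x(f_j)f_j\in\mathcal K'.
\]
Choose a test block of this round for which \eqref{eq:net} holds, and let $\omega$, $h_t$ and $N$ be its data. Then $x=a+r_1+r_2+r_3$, where
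\[
r_1=\sum_{\nu_1<j\le6N}x(f_j)f_j,\qquad r_2=\sum_{b\in\mathcal Q}x(b)b,\qquad r_3=\sum_{g\in\mathcal L_s}x(g)\tilde g,
\]
and $\mathcal Q$ consists of the $f_j$ with $j>6N$ and the loop vectors of type greater than $s$.

\begin{claim}\label{cl:errors}
If $3N\le n<4N$ and $t$ is the residue of $n$ modulo $d$, then
\[
\|T^na-\omega^{n-t}h_t\|\le\frac4s+2\tau_s,\qquad\|T^nr_1\|\le\frac1s,\qquad\|T^nr_2\|\le2\tau_s.
\]
Moreover, $\sum_{3N\le n<4N}\|T^nr_3\|\le5\tau_sN$.
\end{claim}

Suppose that $s$ is so large that $5\tau_s\le\delta_i\eps_i$ and $5/s+4\tau_s<\eps_i$. Then $\|T^nr_3\|>\eps_i$ for at most $\delta_iN$ integers $n\in[3N,4N)$. For $n$ in the set in \eqref{eq:N2}, we have $\|\omega^{n-t_i}h_{t_i}-u_i\|\le3\eps_i$ by \eqref{eq:h}. Hence at least $\delta_iN$ integers $n<4N$ satisfy $\|T^nx-u_i\|<5\eps_i$. Since $N\to\infty$ with $s$,
\[
\ud\big(\{n:T^nx\in B(u_i,5\eps_i)\}\big)\ge\delta_i/4.
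\]
As $i$ was arbitrary, $x$ is $\U$-frequently hypercyclic. This proves the theorem for complex $\ell_1$. It also proves it for real $\ell_1$, since the two are isomorphic as real spaces.

\subsection{Spaces containing a complemented copy of $\ell_1$}\label{sub:ext}

Let $b_s$ be the last line vector of part (b) of the $s$th target block, and let $b_s'$ be the next one. Then $\|Tb_s\|\le\eta_s$. Let $\theta_s>0$ be the $b_s'$-coordinate of $Tb_s$. By lengthening part (d), we may assume that this block ends at a degree $n_s$ with $2^{-n_s}\le2^{-s}\theta_s$. Write $X=X_0\oplus X_1$, where $X_1$ is the closed span of the $b_s$ and $X_0$ is that of the other basis vectors.

The given space is isomorphic to $Y=X_0\oplus E$, with $E$ separable and infinite-dimensional. By \cite{OP}, $E$ has a biorthogonal system $(\zeta_s,\zeta_s^*)$ in which both sequences are bounded, the $\zeta_s$ span a dense subspace, and the $\zeta_s^*$ separate points. Let $I\colon X\to Y$ be the identity on $X_0$ and send $b_s$ to $\zeta_s$, and put $\psi_s=\zeta_s^*$. In the real case, regard $X$ as a real space, send $b_s$ and $\mathrm ib_s$ to $\zeta_{2s-1}$ and $\zeta_{2s}$, and put $\psi_s=\zeta^*_{2s-1}+\mathrm i\zeta^*_{2s}$. Define a bounded operator $S\colon Y\to X$ by
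\[
S(y,\zeta)=Ty+\sum_s\psi_s(\zeta)Tb_s.
\]
Then $SI=T$, so $(IS)^{n+1}=IT^nS$. Since $I$ has dense range, every vector outside $\ker S$ is $\U$-frequently hypercyclic for $IS$.

It remains to show that $S$ is injective. Let $S(y,\zeta)=0$. If $b\ne b_s$ is a basis vector, the $b_s'$-coordinate of $Tb$ vanishes unless $b$ is a line vector of a later block, and then it has modulus at most $2^{-n_s}$. Also $\sum_{k>s}\|Tb_k\|\le2^{-n_s}$. Taking the $b_s'$-coordinate of $S(y,\zeta)$, we obtain
\[
\theta_s|\psi_s(\zeta)|\le2^{-n_s}\big(\|y\|+\sup_k|\psi_k(\zeta)|\big).
\]
Thus $x=y+\sum_s\psi_s(\zeta)b_s$ belongs to $X$, and $Ix=(y,\zeta)$. Now $Tx=0$, so $x$ is not hypercyclic, and hence $x=0$. Theorem~\ref{thm:C} is proved.

\section{Technical Lemmas}\label{sec:6}

The first lemma is the usual approximate eigenvector argument \cite{GLM,Ba}, arranged so as to cover real scalars.

\begin{lemma}\label{lem:basic}
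Let $T$ be weakly mixing and have a hypercyclic subspace. There are a normalized basic sequence $(e_j)$ and $C>0$ such that, with $E_j=\overline{\operatorname{span}}\{e_l:l\ge j\}$, for every $n$ we have $\|T^n|_{E_j}\|\le C$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Take $\mu$ from (K3). The operator $\widetilde T$ is hypercyclic, being $T$ or conjugate to $T\oplus T$. So $\widetilde T-\mu$ has dense range. As it is not Fredholm, it is not bounded below on any closed subspace of finite codimension.

Put $P(z)=z-\mu$, except when $X$ is real and $\mu\notin\mathbb R$, in which case put $P(z)=(z-\bar\mu)(z-\mu)$. Then $P(T)$ is not bounded below on any closed finite-codimensional subspace of $X$. Mazur's construction, which chooses each vector in such a subspace, gives a normalized basic sequence with $\|P(T)e_j\|\le2^{-j}$. Hence $\|P(T)|_{E_j}\|\to0$.

Write $z^n=Q_nP+R_n$ with $\deg R_n<\deg P$. The roots of $P$ are simple and lie in $\overline{\mathbb D}$, so the coefficients of $R_n$ are bounded in $n$. We may take $C=1+\sup_n\|R_n(T)\|$.
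\end{proof}

The point of the second lemma is that $c$ does not depend on the degree of $p$. This is what allows the number of rounds in a stage to be fixed beforehand.

\begin{lemma}\label{lem:coset}
Let $Z\subset\mathbb D$ be finite, and let $F$ be the space of rational functions $v$ with $\deg v^+\le\nu$ whose poles are simple and lie in $Z$. Let $\mathcal K\subset F\setminus\{0\}$ be compact, $\gamma>0$ and $d\in\N$. There is $c\in(0,1]$ with the following property. For every $v\in\mathcal K$ and every polynomial $p$ with $\|p\|_A\le1/\gamma$, there is $\omega\in\mathbb T$, not a root of unity, such that
\[
|v(\xi)+\xi^{\nu+1}p(\xi)|>2c\qquad\text{whenever }\xi^d=\omega^d.
\]
\end{lemma}

\begin{proof}
Put $q(z)=\prod_{\zeta\in Z}(z-\zeta)$. Let $\mathcal B$ be the set of holomorphic functions on $\mathbb D$ bounded by $1/\gamma$, which is compact for locally uniform convergence. For $(v,p)\in\mathcal K\times\mathcal B$, the function $\varphi=q\,(v+z^{\nu+1}p)$ is holomorphic on $\mathbb D$ and bounded by a constant $C$ independent of $(v,p)$. It is not identically zero. Otherwise $v=-z^{\nu+1}p$ would have no poles, and would be a nonzero polynomial of degree at most $\nu$ vanishing to order $\nu+1$ at the origin.

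Hence $\Pi(z)=\prod_{\zeta^d=1}\varphi(\zeta z)$ is not identically zero. By compactness, there is $c_0>0$ with $\max_{|z|\le1/2}|\Pi(z)|>c_0$ for all $(v,p)$. If $p$ is a polynomial, the maximum principle gives $\omega\in\mathbb T$ with $|\Pi(\omega)|>c_0$, and by continuity we may assume that $\omega$ is not a root of unity. Then $|\varphi(\xi)|>c_0C^{1-d}$ whenever $\xi^d=\omega^d$. It remains to divide by $\max_{\mathbb T}|q|$.
\end{proof}

\section{Proofs of the Claims}\label{sec:7}

\subsection{Proof of Claim~\ref{cl:visit}}

By (K1), $T\oplus T$ has a $\U$-frequently hypercyclic vector $(y,y')$. Put
\[
A=\{n:T^ny\in V,\ \|T^ny'\|<1\},\qquad\delta(V)=\ud(A)/2.
\]
Let $W_1,\dots,W_k\subset X$ be nonempty and open. For $p\ne q$, choose $m_p$ with $T^{m_p}y\in W_p$. The open set $W=\bigcap_{p\ne q}T^{-m_p}(W_p)$ contains $y$. Choose $t>0$ with $t\|T^{m_p}\|<\eps$ for all $p\neq q$, and then $m$ with $T^my\in W_q$ and $tT^my'\in W$. Put $x_q=T^my$, and $x_p=tT^{m_p+m}y'$ for $p\ne q$. Then $\mathbf x\in W_1\times\dots\times W_k$, and the required conditions hold whenever $n+m\in A$.

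\subsection{Proof of Claim~\ref{cl:avoid}}

\noindent\emph{Step 1: A finite supply of starting points.}
Let $B(\mathbf w,2\theta)\subset W$. Fix an integer $L>5/\eps$, and put $K=3kL/\eps$ and $H=(1+KL)/\eps$. By (K2), there is a hypercyclic vector $(\mathbf y_1,\dots,\mathbf y_L)\in(X^k)^L$. For all $1\le l,j\le L$, choose $s(l,j)\in\N$ with
\begin{equation}\label{eq:start}
\|H^{-j}T^{s(l,j)}\mathbf y_l-\mathbf w\|<\theta,\qquad
\|H^{-j}T^{s(l,j)}\mathbf y_i\|<\frac\theta{KL}\quad(i\ne l).
\end{equation}
Let $N\ge L\max_{l,j}s(l,j)$, and put $\Psi(n)=\max_i\|T^n\mathbf y_i\|$.

\smallskip
\noindent\emph{Step 2: Choice of $l$ and $j$.}
The $L$ sets $\{n<N:\|T^n\mathbf y_l\|>\max_{i\ne l}\|T^n\mathbf y_i\|\}$ are pairwise disjoint. So are the $L$ sets $\{n<N:H^{j-1}\le\Psi(n)<H^j\}$. Hence there are $l$ and $j$ such that all but at most $2N/L$ integers $n<N$ satisfy
\begin{equation}\label{eq:good}
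\Psi(n)=\max_{i\ne l}\|T^n\mathbf y_i\|\qquad\text{and}\qquad\Psi(n)\notin[H^{j-1},H^j).
\end{equation}

\noindent\emph{Step 3: A dominating entry.}
Write $\mathbf y_i=(y_{i,1},\dots,y_{i,k})$, and put $v=K\sum_{i\ne l}\sum_{p\le k}\xi_{i,p}y_{i,p}$, with $\xi_{i,p}$ independent and uniform on $[0,1]$. If $n$ satisfies \eqref{eq:good}, then $\|T^ny_{i,p}\|\ge\Psi(n)/k$ for some $i\ne l$ and some $p$. When the other variables are fixed, the values of this $\xi_{i,p}$ for which
\begin{equation}\label{eq:dom}
\|T^n(y_{l,q}+v)\|\ge\frac{K\Psi(n)}{kL}=\frac{3\Psi(n)}\eps
\end{equation}
fails form a set of diameter at most $2/L$. Taking expectations, we can fix $v$ so that \eqref{eq:good} and \eqref{eq:dom} both hold for all but at most $4N/L$ integers $n<N$.

\smallskip
\noindent\emph{Step 4: Conclusion.}
Form $\mathbf z$ by adding $v$ to the $q$th entry of $\mathbf y_l$ and multiplying the result by $H^{-j}$. Let $n$ satisfy \eqref{eq:good} and \eqref{eq:dom}. If $\Psi(n)<H^{j-1}$, then $\|T^n\mathbf z\|<(1+KL)/H=\eps$. If $\Psi(n)\ge H^j$, then
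\[
\eps\|T^nz_q\|\ge3H^{-j}\Psi(n)>1+H^{-j}\Psi(n)\ge1+\sum_{p\ne q}\|T^nz_p\|.
\]
In both cases $T^n\mathbf z\in\mathcal E(k,q,\eps)$. By \eqref{eq:start}, $\mathbf x=T^{s(l,j)}\mathbf z$ lies in $W$. It has at most $4N/L+s(l,j)\le5N/L<\eps N$ exceptional times $n<N$.

\subsection{Proof of Claim~\ref{cl:prob}}

Constants below may depend on $q$ and $R$, but not on $N$. Put $\beta_N=\beta(\sqrt N)$. Since $N_k\ge4^k$, we have $k(N)=O(\log N)$, and $\alpha_n\ge\beta_N$ for all but $O(\sqrt N\log N)$ integers $n<N$. By unconditional convergence, there is $L\geq1$ with $\sum_{|n|\ge L}|f(y_n)|\le1$.

For large $N$, every set of at least $N/R$ integers $n<N$ therefore contains a set $S$ of $m=\lfloor N/(2RL)\rfloor$ integers which are congruent modulo $L$ and satisfy $\alpha_n\ge\beta_N$. There are at most $2^N$ such sets $S$. Fix one, condition on all the random variables except $(\xi_{q,n})_{n\in S}$, and consider
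\[
Y=\big(f(T^nx_q')\big)_{n\in S}\in\mathbb R^S,
\]
where $\mathbb R^S$ has the supremum norm.

Up to a translation, $Y$ is the image of $(\theta_q\alpha_n\xi_{q,n})_{n\in S}$ under the matrix $A=(f(y_{n-n'}))_{n,n'\in S}$. We have $\|A-2\,\mathrm{Id}\|\le1$, so $|\det A|\ge1$. Thus $Y$ has a density bounded by $(2\theta_q\beta_N)^{-m}$. Moreover, $\alpha_{n'}\le\beta(|n-n'|)+n$ gives $\|T^nG_q\|=O(N)$ for $n<N$. So $Y$ takes its values in a fixed ball of radius $O(N)$.

If $\Omega_N(q,R)$ occurs with $S$ among the corresponding times, then $Y$ is within distance $R$ of the subspace
\[
\Big\{\Big(f\Big(T^n\sum_{p\le k(N),\,p\ne q}\lambda_px_p'\Big)\Big)_{n\in S}:\ \lambda_p\text{ scalars}\Big\}.
\]
This subspace is fixed by the conditioning and has real dimension at most $2k(N)$. Its points within distance $R$ of the ball above have an $R$-net of cardinality at most $(CN)^{2k(N)}$. So $Y$ must lie in a fixed set of volume at most $(CN)^{2k(N)}(4R)^m$. Summing over $S$, we get
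\[
\mathbb P(\Omega_N(q,R))\le2^N(CN)^{2k(N)}\Big(\frac{2R}{\theta_q\beta_N}\Big)^m.
\]
Since $\beta_N\to\infty$ and $m/N\to1/(2RL)$, this is at most $2^{-N}$ for large $N$.

\subsection{Proof of Claim~\ref{cl:large}}

Suppose that $\|v_s\|<2^{-s}/D_s$ for all $s\ge s_0$, where $s_0\geq i$. Because the stages of an epoch are arranged by decreasing type, the loop vectors of type greater than $i$ built in epoch $s$ belong to $F_{s,i}$. On the other hand, $v_s-P_sx$ lies in the span reached at the end of the $s$th target block, which precedes them. So $x$ and $v_s$ have the same coordinates on these loop vectors. For $s\geq s_0$, the moduli of these coordinates therefore sum to less than $2^{-s}/D_s$.

The members of $\mathcal L_s$ of type greater than $i$ all come from epochs $s'>s$. Treating them separately from those of type at most $i$, we find for $s\ge s_0$ that
\[
\|v_s-P_sx\|\le D_i\tau_s+D_s\sum_{s'>s}\frac{2^{-s'}}{D_{s'}}\le D_i\tau_s+2^{-s}.
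\]
Hence $v_s\to x$. This is impossible, as $v_s\to0$ and $\|x\|=1$.

\subsection{Proof of Claim~\ref{cl:errors}}

\noindent\emph{Step 1: Estimate of $r_2$.}
Put $\eta=2^{-6N-1}$. Every block after the chosen test block has tolerance at most $\eta$, and this includes the target blocks of all epochs greater than $s$. So each $b\in\mathcal Q$ satisfies \eqref{eq:column} with this $\eta$ and with $b'\in\mathcal Q$. Iterating, and using $\|T\|\le2$, we get
\begin{equation}\label{eq:quiet}
\|T^nb\|\le(1+\eta)^n(1+2^n\eta)\le\tfrac32e^{1/4}<2\qquad(b\in\mathcal Q,\ n\le6N).
\end{equation}
Thus $\|T^nr_2\|\le2\tau_s$.

\smallskip
\noindent\emph{Step 2: Estimate of $r_3$.}
Consider a test block in the present stage or a later one, with loop vectors of type $k\le s$. Write $h_0',\dots,h_{d_k-1}'$ for its functions $h_t$. Let $n\le6N$, and let $t'$ be the residue of $n+t$ modulo $d_k$. Then $(z^nh_t')^-$ is $h_{t'}'$ times a scalar of modulus at most $1$. The polynomial $(z^nh_t')^+$ has degree less than $n$ and $A$-norm at most $\|h_t'\|_A$. By \eqref{eq:small} and \eqref{eq:Gamma}, applied to the stage containing that block,
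\begin{equation}\label{eq:loop}
\|T^nh_t'\|\le\|h_{t'}'\|+\eps_k.
\end{equation}
Since $d_k\le N$, \eqref{eq:h} yields
\[
\sum_{3N\le n<4N}\|T^nh_t'\|\le\lceil N/d_k\rceil\,2\eps_kd_k+\eps_kN\le5\eps_kN.
\]
Thus $\sum_n\|T^n\tilde g\|\le5N$ for each $g\in\mathcal L_s$, and the estimate for $r_3$ follows.

\smallskip
\noindent\emph{Step 3: Estimate of $r_1$.}
By \eqref{eq:B1}, $z^{6N+1}$ is a multiple of $f_{6N+1}\in\mathcal Q$ of norm at most $1$. So \eqref{eq:Gamma} and \eqref{eq:quiet} give $\|z^j\|\le\Gamma$ for all $j\le12N$. Let $\nu_1<j\le6N$ and $n<4N$. By \eqref{eq:h} and \eqref{eq:loop}, $\|T^n\phi_j\|\le3\eps d/c\le\Gamma$. Therefore
\[
\|T^nf_j\|=\gamma^{-1}\|z^{n+j}-T^n\phi_j\|\le2\Gamma/\gamma.
\]
By the choice of the round, $\|T^nr_1\|\le2\Gamma/(\gamma R)\le1/s$.

\smallskip
\noindent\emph{Step 4: The main term.}
Let $3N\le n<4N$. Since $\deg a^+\le\nu_1<N$, we have $\hat a(j-n)=0$ for $j\ge5N$. For $2N\le j\le5N$ we have $z^j=\gamma f_j+\Phi(j)$. So \eqref{eq:expand} gives
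\begin{align*}
T^na-\sum_{j\in\mathbb Z}\hat a(j-n)\Phi(j)
={}&\gamma\sum_{j\ge2N}\hat a(j-n)f_j+(z^na)^-\\
&+\sum_{0\le j<2N}\hat a(j-n)z^j-\sum_{j<2N}\hat a(j-n)\Phi(j).
\end{align*}
By \eqref{eq:N1}, the right-hand side has norm at most $\gamma\|a\|_A+1/s$. The line vectors of the stage satisfy $\gamma\|f_j\|_A\le2$, so $\gamma\|a\|_A\le1/s+2\tau_s$. Finally,
\[
\sum_{j\in\mathbb Z}\hat a(j-n)\Phi(j)=\sum_{\xi\in\Xi(\omega)}\frac{a(\xi)}{\alpha_\xi}\,\xi^nH_\xi,
\qquad\text{while}\qquad
\sum_{\xi\in\Xi(\omega)}\xi^nH_\xi=\omega^{n-t}h_t.
\]
By \eqref{eq:net} and $\|H_\xi\|\le2$, these two vectors are at distance at most $2/s$. Adding up, $\|T^na-\omega^{n-t}h_t\|\le4/s+2\tau_s$.

\end{document}
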